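\documentclass[11pt]{article}
\usepackage[total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{CLA}{Claim}[section]
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ex}{ex}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Hamilton Decompositions and 1-Factorizations of Dense Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
A Hamilton decomposition of a regular graph is a partition of its edges into Hamilton cycles and at most one perfect matching. In 1984, Alspach conjectured that every connected Cayley graph on a finite abelian group has such a decomposition. A related conjecture, going back to Stong in 1985, states that every connected Cayley graph of even order, on any group, has a 1-factorization. For every $\alpha>0$, we prove both conjectures for all sufficiently large graphs of order $n$ and degree at least $\alpha n$. In the same range, we determine the chromatic index of every connected vertex-transitive graph of even order. All these graphs are class~1, except for one family of degree $n/10$ that is built from the Petersen graph. The proofs adapt the trimming and regularization strategy that Chen, McDonald, and Shan developed for the Overfull Conjecture.

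\tableofcontents

\section{Introduction}

Graphs in this paper are finite and simple. Multigraphs may have parallel edges and loops, and a loop contributes two to the degree of its vertex. For a positive integer $\mu$, the multigraph $\mu X$ arises from a graph $X$ by replacing every edge with $\mu$ parallel edges. We write $[q]=\{1,\ldots,q\}$.

A \emph{1-factorization} is a partition of the edge set into perfect matchings. By Vizing's Theorem~\cite{Viz}, a $d$-regular graph has chromatic index $d$ or $d+1$. It is called \emph{class~1} or \emph{class~2} accordingly, and it is class~1 exactly when it has a 1-factorization. A \emph{Hamilton decomposition} of a $d$-regular graph is a partition of its edges into $\lfloor d/2\rfloor$ Hamilton cycles and, if $d$ is odd, one perfect matching.

Let $\Gamma$ be a finite group, and let $S\subseteq\Gamma$ be closed under inverses and avoid the identity. The \emph{Cayley graph} $\Cay(\Gamma,S)$ has vertex set $\Gamma$ and edges $\{x,xg\}$ for $x\in\Gamma$ and $g\in S$. It is \emph{vertex-transitive}, that is, its automorphism group is transitive on the vertices. The following conjecture originates in a problem posed by Alspach~\cite{Als} in 1984.

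\begin{CON}[Alspach's Conjecture]\label{con:A}
Every connected Cayley graph on a finite abelian group has a Hamilton decomposition.
\end{CON}

Bermond, Favaron, and Mah\'eo~\cite{BFM} proved the conjecture for degree four, and Westlund, Liu, and Kreher~\cite{WLK} proved it for degree six and odd order. Liu~\cite{Liu1,Liu2} proved it under minimality assumptions on $S$, and Alspach, Bryant, and Dyer~\cite{ABD} proved it for Paley graphs. Bryant and Dean~\cite{BD} showed that it does not extend to all groups. However, the following weaker conclusion is expected to hold for all groups.

\begin{CON}\label{con:S}
Every connected Cayley graph of even order has a 1-factorization.
\end{CON}

This problem goes back to Stong~\cite{Sto}, who settled it for several classes of groups, among them the abelian and the dihedral groups. Its cubic case is the problem of the existence of Cayley snarks; see~\cite{NS}.

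For dense graphs, the strongest earlier results that we know of make no use of symmetry. Csaba, K\"uhn, Lo, Osthus, and Treglown~\cite{CKLOT} proved that every large regular graph of order $n$ and degree at least $\lfloor n/2\rfloor$ has a Hamilton decomposition. K\"uhn and Osthus~\cite{KO1,KO2} found Hamilton decompositions in regular robust expanders of linear degree, and Granet~\cite{Gra} obtained a bipartite analogue. Chen, McDonald, and Shan~\cite{CMS} proved the Overfull Conjecture for large graphs of maximum degree at least $(1+\ve)n/2$. Chen, Folz, and Shan~\cite{CFS} then proved it for all large graphs, with extensions to some degrees below $n/3$. In particular, Conjecture~\ref{con:S} holds for large graphs of degree greater than $n/3$.

These theorems do not cover all Cayley graphs of linear degree, since such a graph can consist of many dense pieces joined by very few edges. Christofides, Hladk\'y, and M\'ath\'e~\cite{CHM} overcame this difficulty for a single cycle: every large connected vertex-transitive graph of linear degree is Hamiltonian. Our first main result is the following.

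\begin{THM}\label{thm:ham}
For every $\alpha>0$, there exists $n_0$ such that every connected Cayley graph on an abelian group of order $n\ge n_0$, with degree at least $\alpha n$, has a Hamilton decomposition.
\end{THM}

To state the second result, we use a construction of Bryant and Dean~\cite{BD}. Let $P$ be the Petersen graph. The graph $K(\mu P)$ has a vertex $(v,e)$ for each vertex $v$ of $\mu P$ and each edge $e$ at $v$. Two such pairs are adjacent if they agree in one coordinate. Thus $K(\mu P)$ consists of ten cliques of order $3\mu$ joined by a perfect matching. It is connected, vertex-transitive, and $3\mu$-regular, and it has $30\mu$ vertices.

\begin{THM}\label{thm:fac}
For every $\alpha>0$, there exists $n_0$ for which the following holds. Let $G$ be a connected vertex-transitive graph of even order $n\ge n_0$ and degree at least $\alpha n$. Then $G$ is class~2 if and only if $G\cong K(\mu P)$ for some odd $\mu$.
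\end{THM}

\begin{COR}\label{cor:cay}
For every $\alpha>0$, there exists $n_0$ such that every connected Cayley graph of even order $n\ge n_0$ and degree at least $\alpha n$ has a 1-factorization.
\end{COR}

Theorem~\ref{thm:ham} and Corollary~\ref{cor:cay} settle Conjectures~\ref{con:A} and~\ref{con:S} for large graphs of linear degree. We do not settle either conjecture for sparse graphs. The exceptions in Theorem~\ref{thm:fac} show that Theorem~\ref{thm:ham} fails for vertex-transitive graphs.

A hypothesis $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$. Longer hierarchies are read from right to left. We write $x=y\pm z$ for $|x-y|\le z$.

Section~2 derives Corollary~\ref{cor:cay} and outlines the main proofs. Section~3 contains the preliminaries, including the trimming lemma. Section~4 reduces a dense vertex-transitive graph to a multigraph of bounded order. Theorems~\ref{thm:fac} and~\ref{thm:ham} are proved in Sections~5 and~6, respectively.

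\section{Proof of Corollary~\ref{cor:cay} and Proof Outline of the Main Theorems}

\subsection{Proof of Corollary~\ref{cor:cay}}

\begin{LEM}\label{lem:pet}
If $\mu$ is odd, then $K(\mu P)$ is class~2 and is not a Cayley graph.
\end{LEM}

\begin{proof}
Each of the ten cliques has odd order, so every perfect matching contains an edge leaving it. Only $3\mu$ edges leave a clique. Hence a 1-factorization of $K(\mu P)$ gives a 1-factorization of $\mu P$. But every perfect matching of $P$ has zero or two edges on the outer $5$-cycle, while $\mu P$ has $5\mu$ edges on that cycle. Thus $K(\mu P)$ is class~2.

Suppose that $K(\mu P)$ is a Cayley graph, so that some group of automorphisms acts regularly on its vertices. The edges in triangles are exactly the edges of the ten cliques. The group therefore induces a subgroup $\Gamma'$ of $\Aut(P)\cong S_5$, which is transitive on ordered pairs of adjacent vertices. The stabilizer of a clique has odd order $3\mu$. So a vertex stabilizer in $\Gamma'$ has odd order, and this order divides $12$ and is divisible by $3$. It follows that $|\Gamma'|=30$. However, $S_5$ has no subgroup of order $30$.
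\end{proof}

Corollary~\ref{cor:cay} is immediate from Theorem~\ref{thm:fac} and Lemma~\ref{lem:pet}.

\subsection{Proof Outline of Theorems~\ref{thm:ham} and~\ref{thm:fac}}

A dense vertex-transitive graph splits into boundedly many expanders, called \emph{blocks}, some copies of a sparse graph of \emph{cross edges} being all that is left over. Each perfect matching or Hamilton cycle has to meet the cross edges in a way that respects parity, balance, and connectivity. We first distribute the cross edges accordingly, working in a quotient multigraph. For Theorem~\ref{thm:fac}, this step uses Lov\'asz's description of the matching lattice, which accounts for the appearance of the Petersen graph. We then follow the three-stage strategy of Chen, McDonald, and Shan~\cite{CMS}.

\medskip\noindent\textbf{Stage One: Trimming.}
We complete most of the prescribed sets of cross edges to perfect matchings or Hamilton cycles. This is done so that the unused part of each block is still an expander.

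\medskip\noindent\textbf{Stage Two: Regularization.}
We add at most two vertices to the unused part of each block. They stand for the rest of the graph and make the block regular.

\medskip\noindent\textbf{Stage Three: Edge Decomposition.}
We decompose each regularized block using the theorems of K\"uhn and Osthus and of Granet, and translate the result back to the original graph.

\medskip
For Hamilton cycles, Stage Three presents an additional difficulty. The decomposition theorems give no control over which edge entering a new vertex is paired with which edge leaving it. We therefore prepare the paths outside the block so that every pairing works. All of these paths pass through a common vertex $z$. They all cover one fixed set before $z$ and another fixed set after $z$. The first half of any one path can then be combined with the second half of any other.

\section{Notation and Preliminaries}

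A \emph{linear forest} is a graph whose components are paths. Digraphs have no loops or parallel arcs, but they may have $2$-cycles. The minimum degree of a digraph is the minimum of all its in-degrees and out-degrees. A digraph is regular if all these degrees are equal, and a Hamilton decomposition of it is a partition of its arcs into directed Hamilton cycles. For vertex sets $X,Y$ of a graph or digraph $H$, let $e_H(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ for which $xy$ is an edge, or an arc from $x$ to $y$.

\subsection{Matchings, Trees, and Linear Forests}

\begin{THM}[Vizing~\cite{Viz}; Alon~\cite{Alo}]\label{thm:va}
The edges of a graph of maximum degree $\Delta$ can be partitioned into $\Delta+1$ matchings. They can also be partitioned into $(1/2+o(1))\Delta$ linear forests, where $o(1)\to0$ as $\Delta\to\infty$.
\end{THM}

\begin{THM}[Nash-Williams~\cite{NW}; Tutte~\cite{Tut}]\label{thm:trees}
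A multigraph has $k$ edge-disjoint spanning trees if, for every $p$ and every partition of its vertices into $p$ nonempty parts, at least $k(p-1)$ edges join different parts.
\end{THM}

A graph is \emph{bicritical} if deleting any two vertices leaves a graph with a perfect matching.

\begin{THM}[{\cite[Theorem 5.5.24]{LP}, \cite[Section 3.4]{GR}}]\label{thm:vt}
A connected vertex-transitive graph of even order has a perfect matching, and it is bipartite or bicritical. If its degree is at least three, then it is $3$-connected.
\end{THM}

\begin{THM}[Lov\'asz~\cite{Lov}]\label{thm:lattice}
Let $X$ be a $3$-connected bicritical graph other than $P$. Let $w\in\mathbb Z^{E(X)}$ have the same sum over the edges at each vertex. Then $w$ is an integer linear combination of incidence vectors of perfect matchings of $X$.
\end{THM}

\begin{LEM}\label{lem:multiple}
Let $X\not\cong P$ be a connected graph of odd degree that is vertex-transitive and edge-transitive. Then $\mu X$ has a 1-factorization for all sufficiently large $\mu$.
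\end{LEM}

\begin{proof}
Regular bipartite multigraphs have 1-factorizations by K\"onig's Theorem, so assume that $X$ is not bipartite. Then $X$ has even order and degree at least three. By Theorems~\ref{thm:vt} and~\ref{thm:lattice}, the all-ones vector satisfies $\mathbf 1=\sum_Mc_M\chi^M$ with integers $c_M$. Here $M$ ranges over the perfect matchings of $X$, and $\chi^M$ is the incidence vector of $M$. By edge-transitivity, $\sum_M\chi^M=a\mathbf 1$ for a positive integer $a$. Write $\mu=ua+b$ with $0\le b<a$. Then $\mu\mathbf 1=\sum_M(u+bc_M)\chi^M$, and all coefficients are nonnegative when $\mu$ is large.
\end{proof}

\subsection{Robust Expanders}

We treat ordinary and bipartite expanders together.

\begin{DEF}
A \emph{block} is a graph or digraph $H$ with two \emph{sides} $A,B$ of the same size $N$, where $V(H)=A\cup B$. Either $A=B$, and the block is \emph{plain}, or $A\cap B=\emptyset$ and all edges go between $A$ and $B$, and the block is \emph{bipartite}. Sets $X,Y$ are \emph{opposite} if one is contained in $A$ and the other in $B$. For $0<\rho\le1/2$, the block is a \emph{$\rho$-expander} if
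\[
e_H(X,Y)\ge\rho|X||Y|\quad\text{for all opposite $X,Y$ with $|X|+|Y|\ge(1-\rho)N$.}
\]
For $U\subseteq V(H)$, put $\ex(U)=|U\cap A|-|U\cap B|$. We call $U$ \emph{level} if $\ex(U)=0$.
\end{DEF}

In a plain block, every set is level. A nonempty level set induces a block. Throughout this section, $N$ is the size of a side of $H$.

Let $X$ be a nonempty subset of a side of a $\rho$-expander. Taking for $Y$ the set of its non-neighbors in the other side, we see that
\begin{equation}\label{eq:growth}
\text{the neighborhood of $X$ has at least $\min\{N,|X|+\rho N\}$ vertices.}
\end{equation}
In a digraph, this holds for both in- and out-neighborhoods. In particular, the minimum degree is at least $\rho N$.

A directed block is a \emph{robust $(\nu,\tau)$-outexpander} if the following holds for every subset $X$ of a side with $\tau N\le|X|\le(1-\tau)N$: at least $|X|+\nu N$ vertices have at least $\nu N$ in-neighbors in $X$.

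\begin{THM}\label{thm:KO}
For every $\delta>0$, there exists $\tau>0$ such that, for every $\nu>0$ and all sufficiently large $N$, the following hold for each robust $(\nu,\tau)$-outexpander $H$ of minimum degree at least $\delta N$.
\begin{enumerate}[(a)]
\item If $H$ is plain, then it has a Hamilton cycle (K\"uhn, Osthus, and Treglown~\cite{KOT}).
\item If $H$ is regular, then it has a Hamilton decomposition (K\"uhn and Osthus~\cite{KO1} for plain $H$, and Granet~\cite{Gra} for bipartite $H$).
\end{enumerate}
\end{THM}

For every $\tau<1/2$, a directed $\rho$-expander is a robust $(\nu,\tau)$-outexpander with $\nu=\rho\tau/2$. Indeed, if $X$ violates the definition, let $Y$ consist of the vertices of the other side with fewer than $\nu N$ in-neighbors in $X$. Then $Y\ne\emptyset$ and $|X|+|Y|>(1-\nu)N$. This gives $\nu N|Y|>e_H(X,Y)\ge\rho\tau N|Y|$, a contradiction. Hence Theorem~\ref{thm:KO} applies to all directed $\rho$-expanders with $1/N\ll\rho$.

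\begin{LEM}\label{lem:crit}
Let $\rho,\delta,\kappa\in(0,1]$ and $\sigma\le\rho\delta/32$. Let $H$ be a block of minimum degree at least $\delta N$. Suppose that $e_H(X,Y)\ge\rho|X||Y|-\sigma N^2$ for all opposite $X,Y$ with $|X|+|Y|\ge(1-\kappa)N$. Then $H$ is a $\min\{\rho/2,\delta/4,\kappa\}$-expander.
\end{LEM}

\begin{proof}
Let $|X|+|Y|\ge(1-\min\{\delta/4,\kappa\})N$. By symmetry, assume that $|X|\le|Y|$. If $|X|\le\delta N/4$, then $|Y|\ge(1-\delta/2)N$, so each vertex of $X$ sends at least $\delta N/2$ edges to $Y$. Otherwise $|X||Y|\ge\delta N^2/16$, and so $\sigma N^2\le\rho|X||Y|/2$.
\end{proof}

\begin{LEM}\label{lem:stab}
Let $\sigma\ll\rho,\delta$. Let the block $H'$ arise from a $\rho$-expander $H$ by adding or deleting at most $\sigma N$ vertices, deleting at most $\sigma N^2$ further edges, and adding any edges. If $H'$ has minimum degree at least $\delta N$, then it is a $(\min\{\rho,\delta\}/5)$-expander.
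\end{LEM}

\begin{proof}
Let $N'$ be the size of a side of $H'$. Suppose that $X,Y$ are opposite in $H'$ and $|X|+|Y|\ge(1-\rho/2)N'$. Their intersections with $V(H)$ have total size at least $(1-\rho)N$. Hence $e_{H'}(X,Y)\ge\rho|X||Y|-5\sigma N'^2$. Apply Lemma~\ref{lem:crit} with minimum degree $4\delta N'/5$.
\end{proof}

Random subsets are known to inherit robust expansion~\cite{GGKLO,DeB}. We need a version in which vertices are sampled in groups.

\begin{LEM}\label{lem:sample}
Let $1/N\ll\zeta,\rho$, where $\zeta\le1$. Let the graph $H$ be a $\rho$-expander whose vertices are partitioned into level \emph{cells} of size at most $2\sqrt N$. Choose each cell independently with probability $\zeta$, and let $Z$ be the union of the chosen cells. With probability at least $0.9$, we have $|Z\cap A|=(1\pm0.1)\zeta N$, every vertex of $H$ has at least $\zeta\rho N/2$ neighbors in $Z$, and $H[Z]$ is a $(\rho/10)$-expander.
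\end{LEM}

\begin{proof}
Let $1/N\ll\sigma\ll\zeta,\rho$. The weak regularity lemma of Frieze and Kannan~\cite{FK} gives partitions $(A_a)$ of $A$ and $(B_b)$ of $B$, with a number of parts bounded in terms of $\sigma$, and numbers $d_{ab}\in[0,1]$, such that
\[
e_H(X,Y)=\sum_{a,b}d_{ab}|X\cap A_a||Y\cap B_b|\pm\sigma N^2
\quad\text{for all $X\subseteq A$ and $Y\subseteq B$.}
\]
By Hoeffding's inequality, with probability at least $0.9$ we have $|Z\cap U|=\zeta|U|\pm N^{0.9}$ whenever $U$ is a side, a part, or the neighborhood of a vertex. This gives the first two assertions.

Let $X\subseteq Z\cap A$ and $Y\subseteq Z\cap B$ satisfy $|X|+|Y|\ge(1-\rho/2)|Z\cap A|$. Choose $X'\subseteq A$ with $|X'\cap A_a|=|X\cap A_a|/\zeta\pm o(N)$ for all $a$, and choose $Y'\subseteq B$ similarly. Then $|X'|+|Y'|\ge(1-\rho)N$, so
\[
e_H(X,Y)\ge\zeta^2e_H(X',Y')-3\sigma N^2\ge\rho|X||Y|-4\sigma N^2.
\]
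The minimum degree of $H[Z]$ is at least $\rho|Z\cap A|/2$, so Lemma~\ref{lem:crit} completes the proof.
\end{proof}

\subsection{Paths and Orientations}

\begin{LEM}\label{lem:short}
Let the graph $H$ be a $\rho$-expander, and let $|W|\le\rho N/2$. Any two vertices of $H-W$ are joined in $H-W$ by a path of length at most $4/\rho$.
\end{LEM}

\begin{proof}
Fix a vertex $u$, and consider the set of ends of walks of length $t$ from $u$ in $H-W$. By~\eqref{eq:growth}, its size grows by at least $\rho N/2$ with each step until it consists of all vertices of a side that are outside $W$. It keeps this property at all later steps.
\end{proof}

The next lemma is a slight extension of a result of K\"uhn, Lo, Osthus, and Staden~\cite[Corollary 6.9]{KLOS}.

\begin{LEM}\label{lem:link}
Let $1/N\ll\gamma\ll\rho$, and let the graph $H$ be a $\rho$-expander. Suppose that $1\le p\le\gamma N$ and that $u_1,v_1,\ldots,u_p,v_p$ are distinct vertices forming a level set. Then $V(H)$ can be covered by $p$ vertex-disjoint paths, the $j$th of which joins $u_j$ to $v_j$.
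\end{LEM}

\begin{proof}
By Lemma~\ref{lem:short}, we can join the first $p-1$ pairs by disjoint paths of length at most $4/\rho$ that avoid $u=u_p$ and $v=v_p$. Let $U$ be the set of uncovered vertices. The value of $\ex$ on a path is half its value on the pair of ends, so $\ex(U)=\ex(\{u,v\})/2$. If this is nonzero, delete $v$ from $U$ and let one of its neighbors in $U$ take its role. Thus we may assume that $U$ is level, $u\in A$, and $v\in B$. We need a Hamilton path of $H[U]$ from $u$ to $v$.

Define a bijection $\pi:(U\cap A)\setminus\{v\}\to(U\cap B)\setminus\{u\}$ with $\pi(u)=v$ as follows. If $H$ is plain, let $\pi$ fix all other vertices. If $H$ is bipartite, let $\pi$ follow a perfect matching of $H[U\setminus\{u,v\}]$. This matching exists by Lemma~\ref{lem:stab}, \eqref{eq:growth}, and Hall's Theorem.

Form a digraph on the domain of $\pi$, with an arc from $a$ to $a'\ne a$ whenever $a\pi(a')\in E(H)$. It has minimum degree at least $\rho N/2$, and at least $e_H(X,\pi(Y))-N$ arcs from any set $X$ to any set $Y$. By Lemma~\ref{lem:crit}, it is a plain $(\rho/8)$-expander. By Theorem~\ref{thm:KO}(a), it has a Hamilton cycle $a_1a_2\cdots a_ta_1$ with $a_1=u$. The required path is $a_1a_2\cdots a_tv$ in the plain case, and $a_1\pi(a_2)a_2\cdots\pi(a_t)a_tv$ in the bipartite case.
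\end{proof}

In particular, every large $\rho$-expander graph of even order has a Hamilton path, and hence a perfect matching.

\begin{LEM}\label{lem:parts}
Let $1/N\ll\beta\ll\rho$ and $1\le t\le4$, and let the graph $H$ be a $\rho$-expander. Let $T_1,\ldots,T_t$ be disjoint vertex sets of size at most $\beta N$. Let $a_1,\ldots,a_t\in\{-1,0,1\}$ have sum zero, and let them all be zero if $H$ is plain. Then $V(H)$ has a partition into sets $L_h\supseteq T_h$ with the following property. If $H'$ arises from $H$ by deleting at most $\beta N$ edges at each vertex, and $u,v\in L_h$ are distinct with $\ex(\{u,v\})=2a_h$, then $H'[L_h]$ has a Hamilton path from $u$ to $v$.
\end{LEM}

\begin{proof}
Split $V(H)$ into level cells of size at most two, and assign each cell to one of $t$ parts uniformly at random. By Lemma~\ref{lem:sample}, we can ensure that each part induces a $(\rho/10)$-expander with sides of size at least $N/5$ and contains at least $\rho N/8$ neighbors of every vertex. Move $T_h$ into the $h$th part $L_h$. Then move $O(\beta N)$ other vertices so that $\ex(L_h)=a_h$ for all $h$.

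Given $H'$, $u$, and $v$, if $a_h\ne0$, delete $v$ from $L_h$ and let one of its neighbors in $H'[L_h]$ take its role. The resulting set is level and induces a $(\rho/50)$-expander in $H'$ by Lemma~\ref{lem:stab}. Now apply Lemma~\ref{lem:link} with $p=1$.
\end{proof}

For regular graphs, the existence of an expanding Eulerian orientation was shown in~\cite{KO2}. We also need to prescribe the direction of the imbalance at vertices of odd degree.

\begin{LEM}\label{lem:orient}
Let $1/N\ll\rho$, and let the graph $H$ be a $\rho$-expander. Let $u_1,v_1,\ldots,u_p,v_p$ be its vertices of odd degree, where $p\ge0$. Then $H$ has an orientation that is a $(\rho/12)$-expander and in which $d^+-d^-$ equals $1$ at each $u_j$, equals $-1$ at each $v_j$, and equals $0$ elsewhere.
\end{LEM}

\begin{proof}
For $j=1,\ldots,p$, choose a path from $u_j$ to $v_j$ of length at most $40/\rho$ that is edge-disjoint from the earlier paths. We require each of its internal vertices to lie on fewer than $\sqrt N$ earlier paths. This forbids $O(\sqrt N/\rho)$ vertices, and at most $2\sqrt N+4$ edges are ever used at a vertex. So the path exists by Lemmas~\ref{lem:stab} and~\ref{lem:short}. Orient it from $u_j$ to $v_j$.

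The unused edges form a graph with even degrees. Remove $4$-cycles from it until none remains. The rest has $O(N^{3/2})$ edges and even degrees, and we give it an Eulerian orientation. Orient each removed $4$-cycle cyclically, choosing the directions independently and uniformly.

For fixed $X,Y$, Hoeffding's inequality shows that there are at least $e_H(X,Y)/2-N^{1.6}$ arcs from $X$ to $Y$, except with probability $e^{-\Omega(N^{1.2})}$. Thus some orientation has this property for all $X,Y$. Its minimum degree is at least $\rho N/3$, so Lemma~\ref{lem:crit} applies.
\end{proof}

Together with Theorem~\ref{thm:KO}(b), the case $p=0$ recovers the following result from~\cite{KO2,Gra}.

\begin{COR}\label{cor:reg}
If $1/N\ll\rho$, then every regular $\rho$-expander graph of even degree has a Hamilton decomposition.
\end{COR}

\subsection{The Trimming Lemma}

Let the graph $H$ be a block. A \emph{path task} is a nonempty collection of disjoint pairs of vertices whose union $T$ is level. A \emph{solution} is a collection of vertex-disjoint paths that join these pairs and cover $V(H)$. A \emph{matching task} is a level set $T$ for which $|V(H)\setminus T|$ is even. A \emph{solution} is a perfect matching of $H-T$. In both cases, the \emph{size} of the task is $|T|$.

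For path tasks in plain blocks, the following lemma is close to the result of Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite[Lemma 7.3]{GGKLO} that drives the trimming in~\cite{CMS}. We give a proof because we also need bipartite blocks and matching tasks.

\begin{LEM}\label{lem:trim}
Let $1/N\ll\gamma\ll\eta,\rho$, where $\eta\le1$. Let the graph $H$ be a $\rho$-expander with all degrees equal to $D\pm\gamma N$. Suppose that we are given $\ell\le(D-\eta N)/c$ tasks of size at most $\gamma N$. Here either $c=2$ and all are path tasks, or $c=1$ and all are matching tasks. Then the tasks have edge-disjoint solutions whose deletion from $H$ leaves an $(\eta\rho/100)$-expander.
\end{LEM}

\begin{proof}
Choose $\zeta$ with $\gamma\ll\zeta\ll\eta,\rho$, and put $\rho_1=\eta\rho/100$ and $\gamma'=100\gamma/\eta$.

Select each edge of $H$ independently with probability $\eta/4$. By Hoeffding's inequality, we obtain a spanning subgraph $R$ with $d_R(v)=\eta d_H(v)/4\pm N^{2/3}$ for all $v$, and with $e_R(X,Y)\ge\eta e_H(X,Y)/4-N^{1.6}$ for all $X,Y$. By Lemma~\ref{lem:crit}, $R$ is an $(\eta\rho/20)$-expander.

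The degrees of $H-E(R)$ are $D'\pm2\gamma N$, where $D'=(1-\eta/4)D$. By Theorem~\ref{thm:va}, its edges can be partitioned into $\lfloor(D'+3\gamma N)/c\rfloor$ spanning linear forests if $c=2$, or matchings if $c=1$. Define the \emph{defect} of such a class $F$ as $\sum_v(c-d_F(v))$. The defects are nonnegative and have sum at most $10\gamma N^2$. So at most $\eta N/8$ classes have defect greater than $80\gamma N/\eta$. Since $D'/c-\eta N/8\ge\ell$, we can select classes $F_1,\ldots,F_\ell$ of defect at most $80\gamma N/\eta$.

We find solutions $S_1,\ldots,S_\ell$ in turn. Each $S_t$ will consist of edges of $F_t$ and at most $3\zeta N$ edges of
\[
H_t=H-E(S_1\cup\cdots\cup S_{t-1}\cup F_t\cup\cdots\cup F_\ell).
\]
This ensures that the solutions are edge-disjoint. Suppose that $S_1,\ldots,S_{t-1}$ have been found, where $t\le\ell+1$. The minimum degree of $H_t$ is at least $D-\gamma N-c\ell\ge\eta N/2$. Moreover, $H_t$ contains all but at most $3\zeta N^2$ edges of $R$. By Lemma~\ref{lem:stab}, $H_t$ is a $\rho_1$-expander. For $t=\ell+1$, this is the last assertion of the lemma. So let $t\le\ell$, and let $T$ be the vertex set of the $t$th task.

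Cut the components of $F_t-T$ into vertex-disjoint paths, each with an even number of vertices and at most $2\sqrt N$ vertices. We omit at most one vertex from each component. If $c=1$, these paths are single edges. If $c=2$, then $F_t-T$ has at most $40\gamma N/\eta+\gamma N$ components, and we can use at most $\gamma'N$ paths. The vertex sets of the paths are level. Hence the set $W\supseteq T$ of vertices on none of the paths is level, and $|W|\le\gamma'N$.

Take the paths as cells, and split $W$ into further level cells of size at most two. Let $Z$ satisfy the conclusions of Lemma~\ref{lem:sample} in $H_t$, with probability parameter $\zeta$. By Lemma~\ref{lem:stab}, every level set $U$ that differs from $Z$ in at most $4\gamma'N$ vertices induces a $(\rho_1/50)$-expander in $H_t$. Such a set has at most $3\zeta N$ vertices. Let $P_1,\ldots,P_j$ be the paths that were not chosen for $Z$.

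If $c=1$, take $U=(Z\cup W)\setminus T$. This set is level and has even size. A perfect matching of $H_t[U]$, together with $P_1,\ldots,P_j$, is a solution $S_t$.

If $c=2$, let $a_h,b_h$ be the ends of $P_h$, and take $U=Z\cup W\cup\{a_1,b_1,\ldots,a_j,b_j\}$. Replace one pair $uv$ of the task by the pairs $ua_1,b_1a_2,\ldots,b_jv$. This gives at most $2\gamma'N$ disjoint pairs with a level union. Since $\gamma'\ll\zeta,\rho_1$, Lemma~\ref{lem:link} joins them by disjoint paths that cover $H_t[U]$. Adding $P_1,\ldots,P_j$ gives a solution $S_t$.
\end{proof}

\section{A Reduction to the Quotient Multigraph}

\begin{DEF}
A \emph{frame} of a graph $G$ is a partition of $V(G)$ into \emph{sides} $V_1,\ldots,V_q$ of the same size $N$, together with an involution $i\mapsto i^*$ of $[q]$ that is the identity or has no fixed point. The \emph{blocks} of the frame are the plain blocks $G[V_i]$ in the first case, and the bipartite blocks formed by the edges between $V_i$ and $V_{i^*}$ in the second case. All other edges are \emph{cross edges}.

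The \emph{type} of a cross edge with ends in $V_i$ and $V_j$ is $\{i,j\}$, where $i=j$ is possible. For a set $E$ of cross edges, let $E_\tau$ consist of its edges of type $\tau$, and let $\Delta(E_\tau)$ be their maximum degree. We call $E$ \emph{spread} if $|E_\tau|\ge N\Delta(E_\tau)/(4q)$ for every $\tau$. The \emph{quotient} $Q(E)$ is the multigraph on $[q]$ with $|E_\tau|$ edges of each type $\tau$.

A multigraph on $[q]$ is \emph{balanced} if all its degrees are even, in the plain case, or if $i$ and $i^*$ have the same degree for all $i$, in the bipartite case.
\end{DEF}

Decompositions of dense vertex-transitive and regular graphs into highly connected pieces appear in~\cite{CHM} and~\cite{KLOS}. We prove the form that we need.

\begin{LEM}\label{lem:frame}
For every $0<\alpha<1$ and every function $f:(0,1]\to(0,1]$, there is a finite set $\mathcal R\subseteq(0,\alpha)$ with the following property. Every sufficiently large vertex-transitive graph $G$ of order $n$ and degree $d\ge\alpha n$ has an $\Aut(G)$-invariant frame with $q\le2/\alpha$ such that, for some $\rho\in\mathcal R$,
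\begin{enumerate}[(a)]
\item every block is a $\rho$-expander;
\item every vertex meets the same number $s\le f(\rho)N$ of cross edges;
\item the set $E$ of all cross edges satisfies $|E_\tau|\ge N\Delta(E_\tau)/(2q)$ for every type $\tau$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $M=\lceil2/\alpha\rceil$ and $\theta_0=\alpha^2/2$. Choose $\theta_0\gg\theta_1\gg\cdots\gg\theta_M$, depending on $\alpha$ and $f$. Let $G_j$ join two vertices if they have at least $\theta_jn$ common neighbors in $G$. For each $u$, we have $\sum_v|N_G(u)\cap N_G(v)|=d^2$, and every term is at most $d$. Hence each closed neighborhood in $G_j$ has at least $(d^2-\theta_0n^2)/d\ge\alpha n/2$ vertices. It follows that $G_j$ has at most $2/\alpha$ components and that its shortest paths have at most $6/\alpha$ vertices.

Since $G_0\subseteq\cdots\subseteq G_M$, there is $j<M$ such that $G_j$ and $G_{j+1}$ have the same components $V_1,\ldots,V_q$. These form an invariant partition, so they have a common size $N\ge\alpha n/2$. Put $\theta=\theta_j$ and $\theta'=\theta_{j+1}$.

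At most $\theta'n^3$ walks $uwv$ in $G$ have their ends in different sides. By transitivity, each $w$ is the middle vertex of at most $\theta'n^2$ of them. If $w$ has $d_i$ neighbors in $V_i$, then
\[
d\,(d-\max_id_i)\le\sum_id_i(d-d_i)\le\theta'n^2.
\]
So all but $s\le\theta'n/\alpha$ neighbors of $w$ lie in a single side, and $s$ does not depend on $w$. Vertices that are adjacent in $G_j$ have more than $2s$ common neighbors, so they determine the same side. Thus all vertices of $V_i$ determine one side $V_{i^*}$. Counting the edges between $V_i$ and $V_{i^*}$ gives $i^{**}=i$. This involution commutes with the action of $\Aut(G)$. We therefore have an invariant frame whose blocks are regular of degree $D=d-s\ge\alpha N/2$.

For (a), let $X\subseteq V_i$ and $Y\subseteq V_{i^*}$ have sizes $xN$ and $yN$. Call an adjacent pair $(u,w)\in V_i\times V_{i^*}$ \emph{bad} if either $u\in X$ and $w\in Y$, or $u\notin X$ and $w\notin Y$. By regularity, the number of bad pairs is
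\[
b=2e_G(X,Y)-DN(x+y-1).
\]
Call $u\in V_i$ \emph{bad} if it is the first entry of at least $\theta n/4$ bad pairs. Suppose that $u\in X$ and $u'\in V_i\setminus X$ are adjacent in $G_j$. They have at least $\theta n/2$ common neighbors in $V_{i^*}$, and each of these forms a bad pair with $u$ or $u'$. So $u$ or $u'$ is bad.

Fix a shortest path in $G_j$ for every ordered pair of vertices of $V_i$. Choose the pair uniformly at random, and apply to its path an independent uniformly random automorphism that preserves $V_i$. Given the pair, each vertex of the image is uniformly distributed in $V_i$. The ends of the image form a uniformly random pair. So with probability $x(1-x)$, the image starts in $X$ and ends outside $X$, and it then contains a bad vertex. Consequently there are at least $\alpha x(1-x)N/6$ bad vertices, and $b\ge2cx(1-x)N^2$ for $c=\alpha\theta/48$.

Put $\rho=c\alpha/64$ and suppose that $x+y\ge1-\rho$. As $2cN\le D\le N$, we obtain
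\[
\frac{2e_G(X,Y)}{N^2}\ge2c\big(x(1-x)+\max\{x+y-1,0\}\big)-\rho\ge2cxy-\rho.
\]
Lemma~\ref{lem:crit} now gives (a). The value of $\rho$ depends only on $\alpha$ and $\theta_j$. Since $s\le2\theta_{j+1}N/\alpha^2$, we can choose $\theta_{j+1}$ so that (b) holds.

For (c), let a vertex of $V_i$ meet $\Delta(E_\tau)$ edges of type $\tau$. By transitivity, each $u\in V_i$ meets that many edges of some type $\tau_u\ni i$ in the orbit of $\tau$. One type occurs as $\tau_u$ for at least $N/q$ vertices $u$, and so it has at least $N\Delta(E_\tau)/(2q)$ edges. All types in an orbit have the same number of edges.
\end{proof}

We record two consequences of (c). A single edge meets at most $2\Delta(E_\tau)$ edges of type $\tau$. Hence any list of at most $N/(8q)$ edges of $Q(E)$ can be represented greedily by pairwise disjoint cross edges of the same types, even when one edge of each type is forbidden. Also, deleting at most $N/(4q)$ cross edges leaves a spread set.

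The next lemma passes from a partition of the quotient to a partition into matchings.

\begin{LEM}\label{lem:assign}
Let $1/N\ll\ve\ll\gamma\ll\beta,1/q$, and let $\ell\ge\beta N$. Let $E$ be a spread set of cross edges with maximum degree at most $\ve N$. Let $C_1,\ldots,C_\ell$ be edge-disjoint subgraphs of $Q(E)$, each with at most $q^2$ edges, whose deletion leaves a balanced multigraph. Then $E$ can be partitioned into matchings $M_1,\ldots,M_\ell$ such that each $M_i$ covers at most $\gamma N$ vertices and $Q(M_i)$ is the edge-disjoint union of a copy of $C_i$ and a balanced multigraph. Here a copy has the same number of edges of each type.
\end{LEM}

\begin{proof}
In the balanced remainder, pair the half-edges at each $i$ with the half-edges at $i^*$. Following the pairing splits the remainder into cyclic sequences of edges, each of which is balanced. Choose the pairing to maximize the number of sequences. No sequence enters the same vertex twice, since exchanging the two continuations would split it. Thus the remainder splits into balanced pieces with at most $q$ edges each.

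Up to the types of their edges, the number of kinds of pieces is bounded in terms of $q$. Distribute the pieces of each kind as evenly as possible among $C_1,\ldots,C_\ell$. Each resulting class has at most $|E_\tau|/\ell+K$ edges of type $\tau$, where $K$ depends only on $q$. Since $|E|\le q\ve N^2$, each class has at most $\gamma N/2$ edges.

Among all partitions $M_1,\ldots,M_\ell$ of $E$ with these numbers of edges of each type, choose one with the fewest pairs of adjacent edges in a common class. Suppose that $e\in M_i$ is in such a pair, and let $\tau$ be its type. At most $\gamma N\Delta(E_\tau)\le4q\gamma|E_\tau|$ edges of type $\tau$ meet $V(M_i)$. At most $2\ve N$ classes meet an end of $e$. As $|E_\tau|\ge N/(4q)$, these classes contain at most
\[
2\ve N\big(|E_\tau|/\ell+K\big)\le(2\ve/\beta+8qK\ve)|E_\tau|
\]
edges of type $\tau$. So some $e'\in E_\tau$ avoids $V(M_i)$ and lies in a class that avoids both ends of $e$. Exchanging $e$ and $e'$ decreases the number of adjacent pairs, a contradiction.
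\end{proof}

For the rest of the paper, $G$ is a connected vertex-transitive graph of large order $n$ and degree $d\ge\alpha n$. We fix a frame given by Lemma~\ref{lem:frame}, and we write $Q$ for the quotient of all its cross edges. Thus $Q$ is $sN$-regular. By choosing $f$ suitably, we may also fix constants with
\begin{equation}\label{eq:hier}
1/n\ll\ve\ll\gamma\ll\beta\ll\rho<\alpha\qquad\text{and}\qquad s\le\ve N.
\end{equation}
Note that $d\le N+s$, and that $d\le N-1+s$ if the blocks are plain. Let $r$ be the largest even integer that is at most $\beta N$.

\section{Proof of Theorem~\ref{thm:fac}}

By Lemma~\ref{lem:pet}, it suffices to find a 1-factorization when $n$ is even and $G$ is not isomorphic to $K(\mu P)$ with $\mu$ odd.

\begin{center}\textbf{Step 1: Distribute the edges of the quotient}\end{center}

\begin{CLA}\label{cla:odd}
The multigraph $Q$ has edge-disjoint spanning subgraphs $C_1,\ldots,C_d$, each with at most $q^2$ edges, whose deletion leaves a balanced multigraph, such that the following hold.\begin{enumerate}[(1)]
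\item If the blocks have even order, then no $C_i$ has an edge.
\item If the blocks have odd order, then all degrees of each $C_i$ are odd, and $C_1,\ldots,C_r$ are perfect matchings.
\end{enumerate}
\end{CLA}

\begin{proof}
If the blocks have even order, then they are bipartite or $N$ is even. In both cases, the $sN$-regular multigraph $Q$ is balanced.

Assume that the blocks have odd order. Then they are plain, $N$ is odd, $q$ is even, and $s\ge1$. The degree $d-s$ of a block is even, so $sN\equiv d\pmod2$. Hence deleting any $d$ edge-disjoint spanning subgraphs with odd degrees leaves a balanced multigraph.

\smallskip\noindent\textbf{Case 1: $s\ge2$.}
We first show, by the standard atom argument (see~\cite[Section 3.3]{GR}), that the edge-connectivity $\lambda$ of $Q$ is at least $2N$. Let $U\subseteq[q]$ be a smallest shore of a minimum cut, so $|U|\le q/2$. Suppose that an image $U'\ne U$ of $U$ under $\Aut(G)$ meets $U$. Then $U\cup U'\ne[q]$. By submodularity, $U\cap U'$ is a smaller shore of a minimum cut, a contradiction.

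It follows that the stabilizer of $W=\bigcup_{i\in U}V_i$ is transitive on $W$. So all vertices of $W$ have the same number $s'\ge1$ of neighbors outside $W$, and $\lambda=s'|U|N$. If $|U|=1$, then $s'=s\ge2$. Thus $\lambda\ge2N$ in all cases.

By Theorem~\ref{thm:vt}, the underlying simple graph of $Q$ has a perfect matching. By Lemma~\ref{lem:frame}(c), each of its edges has multiplicity at least $r$. Let $C_1,\ldots,C_r$ be edge-disjoint copies of this matching. After their deletion, a partition of $[q]$ into $p\ge2$ parts is crossed by at least
\[
p\,(N-rq/4)\ge(p-1)(1+1/q)(N-rq/4)\ge(p-1)d
\]
edges. By Theorem~\ref{thm:trees}, the remaining multigraph has $d-r$ edge-disjoint spanning trees. A tree of even order has a spanning subgraph with all degrees odd. Take these subgraphs as $C_{r+1},\ldots,C_d$.

\smallskip\noindent\textbf{Case 2: $s=1$.}
The cross edges form an invariant perfect matching of $G$, so $\Aut(G)$ is transitive on them. Therefore $Q=\mu X$ for a connected graph $X$ on $q$ vertices that is vertex-transitive and edge-transitive. Both $\mu$ and the degree $N/\mu$ of $X$ are odd, and $\mu\ge N/q$. Also $d\le N$, and $d$ is odd.

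There are finitely many possibilities for $X$, since $q\le2/\alpha$. If $X\not\cong P$, then Lemma~\ref{lem:multiple} partitions $Q$ into $N$ perfect matchings, and we take $d$ of them.

Suppose that $X\cong P$, so $N=3\mu$. If $d=N$, then the blocks are complete and $G\cong K(\mu P)$, which we have excluded. Hence $d\le N-2$. The six perfect matchings of $P$ cover each edge twice. So $Q$ splits into $N-3$ perfect matchings and one copy of $P$. These are $N-2$ spanning subgraphs with odd degrees. We take $d$ of them, beginning with the perfect matchings.
\end{proof}

Represent the edges of $C_1,\ldots,C_r$ by pairwise disjoint cross edges, and call the resulting matchings $M_1,\ldots,M_r$. The other cross edges form a spread set. Lemma~\ref{lem:assign} partitions it into matchings $M_{r+1},\ldots,M_d$ corresponding to $C_{r+1},\ldots,C_d$. Give the edges of $M_i$ color $i$. It remains to extend this coloring to each block $H$.

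\begin{center}\textbf{Step 2: Trim the blocks}\end{center}

For $i>r$, Claim~\ref{cla:odd} shows that $V(M_i)\cap V(H)$ is a matching task of size at most $\gamma N$. The block is regular of degree $D=d-s$, and there are $d-r\le D-\beta N/2$ tasks. Apply Lemma~\ref{lem:trim} with $\eta=\beta/2$, and give the $i$th solution color $i$. Each color $i>r$ now appears exactly once at every vertex of $H$.

The uncolored edges of $H$ form a $(\beta\rho/200)$-expander $H'$. A vertex has degree $r-1$ in $H'$ if it is covered by $M_1\cup\cdots\cup M_r$, and it has degree $r$ otherwise.

\begin{center}\textbf{Step 3: Regularize and decompose}\end{center}

If $H$ has even order, then $H'$ is $r$-regular. By Corollary~\ref{cor:reg}, it decomposes into Hamilton cycles of even length, and hence into $r$ perfect matchings. Color these with $1,\ldots,r$.

If $H$ has odd order, then each $M_i$ with $i\le r$ covers exactly one vertex $v_i$ of $H$, and $v_1,\ldots,v_r$ are distinct. Add a new vertex $w$ adjacent to $v_1,\ldots,v_r$. The resulting graph is $r$-regular and has even order. By Lemma~\ref{lem:stab}, it is a $(\beta\rho/1000)$-expander. So it also decomposes into $r$ perfect matchings. Give color $i$ to the matching that contains $wv_i$, and delete $w$.

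After all blocks have been treated, each of the $d$ color classes is a perfect matching of $G$. \qed

\section{Proof of Theorem~\ref{thm:ham}}

Let $G=\Cay(\Gamma,S)$, where $\Gamma$ is abelian and written additively. The frame is invariant under translations. So its sides are the cosets of a subgroup $K$, and there is an element $c$ with $2c\in K$ such that the side paired with $V$ is $V^*=V+c$. The vertex sets of the blocks are the cosets of the subgroup $K^+=K\cup(K+c)$. Let $m=|\Gamma:K^+|$ be the number of blocks.

If $d$ is odd, we first remove a perfect matching $M_0$. When the blocks have even order, let $M_0$ be a union of perfect matchings of the blocks. Otherwise the blocks are plain and $|K|$ is odd. Since $|S|$ is odd, $S$ contains an involution $t$, and $t\notin K$. Translation by $t$ pairs up the blocks. Choose one edge $\{x,x+t\}$ for each pair, and complete these edges to $M_0$ inside the blocks, using Lemmas~\ref{lem:stab} and~\ref{lem:link}. If $d$ is even, put $M_0=\emptyset$.

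Let $G'=G-M_0$ and $k=\lfloor d/2\rfloor$. Then $G'$ is $2k$-regular, and its blocks are $(\rho/10)$-expanders. It has lost at most one cross edge of each type. The quotient $Q'$ of its cross edges is balanced, as one sees by summing the degrees in $G'$ over a side. We will partition $E(G')$ into $k$ Hamilton cycles.

Call a nonempty matching $M$ of cross edges \emph{traversable} if $Q(M)$ is balanced and becomes connected when each $i$ is identified with $i^*$. The identified multigraph then has an Euler tour. At each passage through a block, pair the vertex of $G$ at which the tour arrives with the vertex from which it departs. This defines a path task in every block. Any solutions of these tasks, together with $M$, form a Hamilton cycle of $G$.

\medskip\noindent\textbf{Case 1: $m=1$.}
If $s=0$, then Corollary~\ref{cor:reg} applies to $G'$. Otherwise the block is bipartite, and $Q'$ consists of $sN/2$ loops at each of its two vertices. Let $\ell=\lfloor k/2\rfloor\le N/2$, and let each of $C_1,\ldots,C_\ell$ consist of one loop at each vertex. Lemma~\ref{lem:assign} partitions the cross edges into $\ell$ traversable matchings. Lemma~\ref{lem:trim}, with $D=2k$ and $\eta=\beta$, extends them to edge-disjoint Hamilton cycles. The unused edges form a $2(k-\ell)$-regular expander, and Corollary~\ref{cor:reg} completes the decomposition.

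\medskip\noindent\textbf{Case 2: $m\ge2$.}
Put $\ell=k-mr$. We will construct $\ell$ Hamilton cycles by trimming, and $r$ further cycles for each block.

\begin{center}\textbf{Step 1: Distribute the cross edges}\end{center}

Every connected Cayley graph on an abelian group of order at least three is Hamiltonian~\cite{CQ}. Applying this to $\Gamma/K^+$, we can list the blocks as $H_0,\ldots,H_{m-1}$ and find $g_0,\ldots,g_{m-1}\in S\setminus K^+$ with $V(H_{j+1})=V(H_j)+g_j$. Indices are taken modulo $m$. If $m=2$, take any $g_0\in S\setminus K^+$ and put $g_1=-g_0$.

We identify the vertices of $Q'$ with the sides. Let $\Lambda_j$ have one edge from $V$ to $V+g_j$ for each side $V$ of $H_j$. Let $\Lambda$ be the edge-disjoint union of $\Lambda_0,\ldots,\Lambda_{m-1}$, so $\Lambda$ is $2$-regular. Put $C=\Lambda_0$ if $m=2$ and the blocks are bipartite, and put $C=\Lambda$ otherwise. Both $\Lambda$ and $C$ are balanced, and both connect all the blocks.

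We check that $Q'$ contains $mr$ copies of $\Lambda$ and $\ell$ copies of $C$, all edge-disjoint. Every type in $\Lambda$ has multiplicity at least $N-1$ in $Q'$, and $k\le0.6N$. If $m\ge3$, each type is needed $k$ times. If $m=2$ and the blocks are bipartite, each type is needed $k+2r\le N-1$ times. If $m=2$ and the blocks are plain, there is only one type, and it is needed $2k$ times. In this last case $Q$ has $sN\ge N-1+s\ge d$ edges. At most one of them is lost in $Q'$, and only when $d$ is odd. So at least $2k$ remain.

Represent the $mr$ copies of $\Lambda$ by pairwise disjoint cross edges of $G'$, and assign $r$ copies to each block. The other cross edges of $G'$ form a spread set. Apply Lemma~\ref{lem:assign} to this set and the $\ell$ copies of $C$. We obtain a partition into traversable matchings $M_1,\ldots,M_\ell$, each covering at most $\gamma N$ vertices.

\begin{center}\textbf{Step 2: Construct paths with interchangeable halves}\end{center}

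\begin{CLA}\label{cla:router}
For every block $H$ and every side $V$ of $H$, there are disjoint sets $L_V,L'_V$, a vertex $z_V\in L_V$, distinct vertices $x_1,y_1,\ldots,x_r,y_r\in V$, and paths $P_1,P'_1,\ldots,P_r,P'_r$ in $G'$ with the following properties.
\begin{enumerate}[(1)]
\item $P_h$ joins $x_h$ to $z_V$ and has vertex set $\{x_h\}\cup L_V$.
\item $P'_h$ joins $z_V$ to $y_h$ and has vertex set $\{z_V\}\cup L'_V\cup\{y_h\}$.
\item As $V$ ranges over the one or two sides of $H$, the sets $L_V,L'_V$ partition $V(G)\setminus V(H)$.
\item All the paths, for all blocks and sides, are edge-disjoint. Their cross edges are exactly those of the $mr$ copies of $\Lambda$.
\end{enumerate}
\end{CLA}

\begin{proof}
We treat the blocks one at a time. By relabeling cyclically, consider $H=H_0$. For each side $V$ of $H_0$, define a \emph{route} as follows. It leaves $V$ along the edge of $\Lambda_0$ at $V$. For $1\le j\le m-1$, it arrives at a side of $H_j$ and departs along an edge of $\Lambda_j$. For $j\ge2$, it departs from the side paired with its side of arrival. Its side of departure in $H_1$ is chosen so that it returns to $H_0$ in $V$. In the bipartite case, the two routes differ by translation by $c$. Thus, in either case, the routes together use each edge of $\Lambda$ once.

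Consider the $h$th copy of $\Lambda$ assigned to $H_0$. In this copy, the route for $V$ leaves $V$ at a vertex $x_h$ and returns at a vertex $y_h$. It also has an \emph{arrival vertex} and a \emph{departure vertex} in every other block. All these vertices, for all $h$ and all routes, are distinct.

For each route, choose a vertex $z_V$ of $H_1$ in the side paired with the side of arrival. Choose also $r$ neighbors $z_{V,1},\ldots,z_{V,r}$ of $z_V$ in $H_1$, joined to it by unused edges of $G'$. We take all these vertices to be distinct and to avoid the copies of $\Lambda$. This is possible because $\beta\ll\rho$.

Now apply Lemma~\ref{lem:parts}, with $2m\beta$ and $\rho/10$ in place of $\beta$ and $\rho$, to each block of $G'$ other than $H_0$.
\begin{itemize}
\item For $j\ge2$, split $H_j$ into one part for each route. This part contains the arrival and departure vertices of the route, and its parameter $a$ is zero.
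\item Split $H_1$ into two parts for each route. The first contains $z_V$ and the arrival vertices, and its parameter is zero. The second contains $z_{V,1},\ldots,z_{V,r}$ and the departure vertices. Its parameter is $\ex(\{z_{V,1},v\})/2$, where $v$ is any of these departure vertices. In the bipartite case, the parameters for the two routes have sum zero.
\end{itemize}
Let $L_V$ be the first part of $H_1$ for the route of $V$, and let $L'_V$ be the union of the other parts for that route. Then (3) holds.

The path $P_h$ starts with the cross edge at $x_h$ and continues along a Hamilton path of $L_V$ to $z_V$. The path $P'_h$ starts with $z_Vz_{V,h}$. It then follows a Hamilton path of the second part of $H_1$ to the $h$th departure vertex. After this, it alternately takes a cross edge of the $h$th copy of $\Lambda$ and a Hamilton path of the next part, until it reaches $y_h$.

We choose these Hamilton paths one at a time, avoiding all edges used so far. The whole construction uses at most $2mr$ edges at each vertex, so Lemma~\ref{lem:parts} always supplies the next path. Properties (1), (2), and (4) follow.
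\end{proof}

\begin{center}\textbf{Step 3: Trim the blocks}\end{center}

Delete the edges of all the paths in Claim~\ref{cla:router}. The paths constructed for one block use exactly $2r$ edges at each vertex outside that block, and they use no edge of the block itself. Hence each block now has all degrees equal to $D\pm\gamma N$, where $D=2k-2(m-1)r$. By Lemma~\ref{lem:stab}, it is a $(\rho/100)$-expander.

The matchings $M_1,\ldots,M_\ell$ define $\ell=(D-2r)/2$ path tasks in each block. Apply Lemma~\ref{lem:trim} with $\eta=\beta$. This extends the matchings to $\ell$ edge-disjoint Hamilton cycles of $G'$, and we delete their edges.

All cross edges have now been used. What remains of a block $H$ is a $(\beta\rho/10^4)$-expander $H'$. Since $G'$ is $2k$-regular and $2k-2\ell-2(m-1)r=2r$, the vertices $x_h,y_h$ belonging to the sides of $H$ have degree $2r-1$ in $H'$. All other vertices of $H'$ have degree $2r$.

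\begin{center}\textbf{Step 4: Regularize and decompose}\end{center}

By Lemma~\ref{lem:orient}, $H'$ has an expanding orientation in which $d^+-d^-$ equals $1$ at each $y_h$, equals $-1$ at each $x_h$, and equals $0$ elsewhere. For each side $V$ of $H$, add a new vertex $w_V$ to the side $V^*$. Add the arcs $x_hw_V$ and $w_Vy_h$ for all $h\in[r]$, where $x_h,y_h$ are the vertices belonging to $V$. The resulting digraph is an $r$-regular block. By Lemma~\ref{lem:stab}, it is a $(\beta\rho/10^6)$-expander. By Theorem~\ref{thm:KO}(b), it decomposes into $r$ directed Hamilton cycles.

For each side $V$ of $H$, such a cycle contains a segment $x_hw_Vy_{h'}$ for some $h,h'\in[r]$. Replace this segment by $P_h$ followed by $P'_{h'}$. Whatever $h$ and $h'$ are, Claim~\ref{cla:router}(1) and (2) show that this is a path from $x_h$ to $y_{h'}$ whose set of internal vertices is $L_V\cup L'_V$. By Claim~\ref{cla:router}(3), the replacements turn the cycle into a Hamilton cycle of $G'$.

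Each arc at $w_V$ lies in exactly one cycle of the decomposition, so each $P_h$ and each $P'_h$ is used exactly once. Thus the $r$ resulting Hamilton cycles partition the edges of $H'$ and of the paths constructed for $H$. Doing this for every block, and adding the cycles from Step~3, we partition $E(G')$ into $mr+\ell=k$ Hamilton cycles. Together with $M_0$, they form a Hamilton decomposition of $G$. \qed

\end{document}
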